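\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\LREC}{\ensuremath{\mathsf{LREC}_=}}
\newcommand{\STC}{\ensuremath{\mathsf{STC}}}
\newcommand{\STCC}{\ensuremath{\mathsf{STC{+}C}}}
\newcommand{\FPC}{\ensuremath{\mathsf{FP{+}C}}}
\newcommand{\MSO}{\ensuremath{\mathsf{MSO}}}
\newcommand{\LOGSPACE}{\ensuremath{\mathsf{LOGSPACE}}}
\newcommand{\PTIME}{\ensuremath{\mathsf{PTIME}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
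\newcommand{\cl}{\operatorname{cl}}
\newcommand{\load}{\operatorname{load}}

\title{Capturing Logarithmic Space using Rank Decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The logic \LREC{} of Grohe, Gru{\ss}ien, Hernich and Laubner is a fragment of fixed-point logic with counting whose formulas can be evaluated in logarithmic space. It is known to capture logarithmic space on trees, interval graphs and chordal claw-free graphs. We prove that it does so on every graph class of bounded rank-width, and hence on every class of bounded clique-width or bounded treewidth.

The proof rests on two tools. The Rank Decomposition Theorem extends modular decomposition to cuts of bounded rank. It splits every vertex set of small cut-rank canonically, unless the set belongs to one exceptional laminar family, and it is definable in symmetric transitive closure logic with counting. The Unfolding Theorem turns such decompositions into \LREC-definable canonizations. As a second application, we show that \LREC{} captures logarithmic space on the class of permutation graphs.
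\end{abstract}

\section{Introduction}

A logic \emph{captures} a complexity class on a class of graphs if it defines exactly those properties of these graphs that can be decided within the complexity class. On the class of all graphs, no logic is known to capture \PTIME{} or \LOGSPACE. Research has therefore concentrated on restricted graph classes.

For \PTIME{} this has been very successful. Fixed-point logic with counting (\FPC) fails on general graphs~\cite{CFI92}, but it captures \PTIME{} on classes of bounded treewidth~\cite{GM99} and on all classes with excluded minors~\cite{Gro17}. Gru{\ss}ien~\cite{Gru19a} used modular decomposition to prove the same for permutation graphs, and asked for similar tools based on more general decompositions. Grohe and Neuen~\cite{GN23} then showed that \FPC{} captures \PTIME{} on all classes of bounded rank-width.

Much less is known for \LOGSPACE. Deterministic transitive closure logic captures it on ordered structures~\cite{Imm87}, but even transitive closure logic with counting fails on trees~\cite{EI00}. Grohe, Gru{\ss}ien, Hernich and Laubner~\cite{GGHL13} introduced the logic \LREC, which has an operator for limited recursion. It captures \LOGSPACE{} on trees and interval graphs~\cite{GGHL13} and on chordal claw-free graphs~\cite{Gru19b}. To our knowledge, the question was open even for graphs of bounded treewidth. These graphs can be canonized in logarithmic space by an algorithm of Elberfeld and Schweitzer~\cite{ES17}. Such an algorithm, however, may use the order in which the vertices are presented, and a formula may not.

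We answer the question for bounded treewidth and for its dense generalization.

\begin{theorem}\label{thm:main}
For every $k$, the class of all graphs of rank-width at most $k$ admits \LREC-definable canonization. Thus, \LREC{} captures \LOGSPACE{} on every graph class of bounded rank-width.
\end{theorem}

\noindent
Classes of bounded clique-width or treewidth have bounded rank-width~\cite{OS06,Oum08}, so the theorem applies to them. Since \LREC{} is contained in \FPC, it strengthens the definable canonization of Grohe and Neuen. Since \LREC-formulas can be evaluated in logarithmic space, it also contains the theorem of Elberfeld and Schweitzer and extends it to bounded rank-width, where Levet, Rombach and Sieger~\cite{LRS23} had obtained canonization in $\mathsf{TC}^2$. Our second result is the logarithmic-space version of the capturing result in~\cite{Gru19a}.

\begin{theorem}\label{thm:perm}
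The class of permutation graphs admits \LREC-definable canonization. Thus, \LREC{} captures \LOGSPACE{} on this class.
\end{theorem}

\noindent
The main obstacle is that rank decompositions are not canonical. A formula of \FPC{} can afford to try all ways of splitting a set at every level of a recursion. In \LREC, the product of the numbers of alternatives along a branch has to be polynomial. The \MSO-transduction of Siebertz~\cite{Sie26} does not help here, because it guesses colors in order to produce a decomposition.

Some choices are unavoidable: there is no canonical place to cut a cycle. Our Rank Decomposition Theorem shows that the sets where a choice is needed, which we call \emph{knots}, form a laminar family. To find them, we measure how likely it is that two vertices are separated by minimum cuts between random vertices of a set $Y$. If $Y$ is disconnected with respect to this distance, or comes close to a vertex outside of $Y$, then $Y$ can be split canonically. Otherwise $Y$ is a knot. A short coupling argument shows that two knots cannot cross.

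Several other ingredients come from earlier work. We reduce the cut-rank of a set as Oum and Seymour do~\cite{OS06}, and make this step canonical by using least minimum cuts, as Lokshtanov, Pilipczuk, Pilipczuk and Saurabh do for treewidth~\cite{LPPS17}. The description of low-rank sets by flips goes back to~\cite{GN23}. We use it in the form developed by Boja\'nczyk, Pilipczuk, Przybyszewski, Soko{\l}owski and Stamoulis~\cite{BPPSS25}, whose theorem on low rank \MSO{} provides much of the definability we need. Paying for a choice with a decrease in size is the principle of Lindell's algorithm~\cite{Lin92} and of its successors~\cite{DLN09,ES17}. The circuits in Section~\ref{sec:unfold} adapt those used for trees in~\cite{GGHL13}.

\subsection*{Structure}
Section~\ref{sec:prelim} fixes notation and states the results we use. In Section~\ref{sec:decomp} we prove the Rank Decomposition Theorem, and in Section~\ref{sec:unfold} the Unfolding Theorem. Sections~\ref{sec:rw} and~\ref{sec:perm} contain the proofs of Theorems~\ref{thm:main} and~\ref{thm:perm}. The last section lists open questions.

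\section{Basic Definitions and Notation}\label{sec:prelim}

We write $[m]:=\{1,\dots,m\}$. Logarithms are binary. A family of sets is \emph{laminar} if any two members are disjoint or comparable under inclusion. A partition \emph{separates} two elements if they lie in different parts, and it is \emph{proper} if it has at least two parts.

\subsection{Graphs and Cut-Rank}

Let $G=(V,E)$ be a finite simple graph with $n$ vertices. The \emph{cut-rank} $\rho(X)$ of $X\subseteq V$ is the rank over $\mathbb F_2$ of the adjacency matrix between $X$ and $V\setminus X$. We have $\rho(X)=\rho(V\setminus X)$, and~\cite{OS06}
\[
\rho(X\cap Y)+\rho(X\cup Y)\le\rho(X)+\rho(Y),\qquad
\rho(X\setminus Y)+\rho(Y\setminus X)\le\rho(X)+\rho(Y).
\]
A \emph{class} of $X$ is a maximal set of vertices of $X$ that have the same neighbors in $V\setminus X$. The set $X$ has at most $2^{\rho(X)}$ classes.

A \emph{rank decomposition} of $G$ is a tree of maximum degree at most $3$ whose leaves are the vertices of $G$. Every edge of the tree divides $V$ into two sides. The \emph{rank-width} of $G$ is at most $k$ if there is a rank decomposition in which all sides have cut-rank at most $k$.

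\begin{observation}\label{obs:balanced}
Let $G$ have rank-width at most $k$.
\begin{enumerate}
\item For every $W\subseteq V$ with $|W|\ge2$ there is an $X$ with $\rho(X)\le k$ and $|W\cap X|,|W\setminus X|\le\frac23|W|$.
\item The family of neighborhoods of $G$ has VC-dimension at most $3k+2$.
\end{enumerate}
\end{observation}
\begin{proof}
If (1) fails, direct every edge of the decomposition towards the side with more than $\frac23|W|$ vertices of $W$. Neither a leaf nor an inner node can be a sink, a contradiction.

For (2), let $|W|=3k+3$ and take $X$ from (1). Both $W\cap X$ and $W\setminus X$ have more than $k$ elements. Hence some $P\subseteq W\cap X$ is not the neighborhood in $W\cap X$ of any vertex outside $X$, and some $P'\subseteq W\setminus X$ is not the neighborhood in $W\setminus X$ of any vertex in $X$. No vertex has neighborhood $P\cup P'$ in $W$.
\end{proof}

\noindent
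For disjoint $A,B\subseteq V$, an \emph{$(A,B)$-cut} is a set $X$ with $A\subseteq X\subseteq V\setminus B$. Let $\kappa(A,B)$ be the least cut-rank of an $(A,B)$-cut. The cuts that attain it are the \emph{minimum} $(A,B)$-cuts.

\begin{observation}\label{obs:cuts}
Let $A,B\subseteq V$ be disjoint.
\begin{enumerate}
\item The minimum $(A,B)$-cuts are closed under union and intersection.
\item If $X$ is a minimum $(A,B)$-cut and $Z\cap(A\cup B)=\emptyset$, then $\rho(Z\cap X),\rho(Z\setminus X)\le\rho(Z)$.
\item There are $A'\subseteq A$ and $B'\subseteq B$ of size at most $\kappa(A,B)$ with $\kappa(A',B')=\kappa(A,B)$.
\end{enumerate}
\end{observation}
\begin{proof}
(1) follows from submodularity. In (2), the set $X\cup Z$ is an $(A,B)$-cut, so $\rho(X\cup Z)\ge\rho(X)$, and submodularity gives $\rho(X\cap Z)\le\rho(Z)$. The second inequality is symmetric. For (3), the function $A'\mapsto\kappa(A',B)$ is monotone and submodular, vanishes on $\emptyset$, and is at most $1$ on singletons. Thus it is the rank function of a matroid on $A$. Let $A'$ be a basis, and then choose $B'$ in the same way.
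\end{proof}

\subsection{Logics}

We use the two-sorted logics with counting as they are set up in~\cite{Gru19a,GGHL13}. Tuples of number variables represent numbers that are polynomial in $n$. Symmetric transitive closure logic with counting (\STCC) can express arithmetic on such numbers, connectivity in definable graphs, and deterministic transitive closures.

The logic \LREC{} extends first-order logic with counting by a recursion operator. The operator takes three formulas. The first generates an equivalence relation on tuples. The second defines a directed graph on the equivalence classes. The third assigns to every node $a$ of this graph a set $C(a)$ of numbers. For a node $a$ and a number $\ell$, the operator holds at $(a,\ell)$ if and only if $\ell>0$ and
\[
\Big|\Big\{\,b \;\Big|\; a\to b\text{ and the operator holds at }\big(b,\big\lfloor(\ell-1)/\operatorname{indeg}(b)\big\rfloor\big)\Big\}\Big|\in C(a).
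\]
We have $\STCC\le\LREC\le\FPC$, and every \LREC-formula can be evaluated in logarithmic space~\cite{GGHL13}.

If the directed graph is acyclic, we call it a \emph{circuit} and its nodes \emph{gates}. A gate $a$ is \emph{true} if the number of its true children is in $C(a)$.

\begin{observation}\label{obs:circuit}
Suppose that an \LREC-definable family of circuits has the property that the product of the positive in-degrees along any path is polynomially bounded. Then the set of true gates is \LREC-definable.
\end{observation}
\begin{proof}
Let $W(a):=1$ for a sink and $W(a):=1+\max_{a\to b}\operatorname{indeg}(b)W(b)$ otherwise. By induction, for $\ell\ge W(a)$ the operator holds at $(a,\ell)$ if and only if $a$ is true. The number $W(a)$ is a sum of polynomially many products along paths. Hence a polynomial $\ell$ suffices.
\end{proof}

\noindent
We also use monadic second-order logic (\MSO) with quantification over vertex sets. For fixed $j$, the statement $\rho(X)\le j$ is first-order in $X$. \emph{Low rank \MSO} is the fragment in which every set quantifier is restricted to sets whose cut-rank is at most a constant.

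\begin{proposition}[\cite{BPPSS25}]\label{prop:lowrank}
On a class of vertex-colored graphs of bounded VC-dimension, every formula of low rank \MSO{} is equivalent to a formula of flip-connectivity logic, and hence to an \STC-formula.
\end{proposition}

\noindent
Flip-connectivity logic is first-order logic with predicates for connectivity in certain graphs that are defined by quantifier-free formulas with parameters. By Observation~\ref{obs:balanced}, the proposition applies to graphs of bounded rank-width. We treat free set variables as colors.

Given $Y\subseteq V$, an assignment to the free variables of a formula has an \emph{inner part}, which consists of the vertices assigned in $Y$ and the intersections of the assigned sets with $Y$, and a corresponding \emph{outer part} in $V\setminus Y$. The next proposition is a standard form of the Feferman--Vaught theorem (see~\cite{Mak04}). It holds because $G$ is obtained by a quantifier-free interpretation from the disjoint union of $G[Y]$ and $G[V\setminus Y]$, with their classes as colors.

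\begin{proposition}[Composition]\label{prop:comp}
For every \MSO-formula $\varphi$ and every $K$ there is an $N$ with the following property. If $\rho(Y)\le K$, then the inner parts and the outer parts of assignments can each be divided into at most $N$ \emph{types} such that the truth of $\varphi$ in $G$ depends only on the two types.
\end{proposition}

\subsection{Transductions and Canonization}

A \emph{transduction} defines a structure whose elements are equivalence classes of tuples of vertices and numbers. Formulas of \STCC{} and of \LREC{} can be pulled back under transductions of the respective logic, also in the presence of parameters~\cite{GGHL13,Gru17}. A class $\CC$ \emph{admits \LREC-definable canonization} if some \LREC-transduction maps every $G\in\CC$ to a linearly ordered copy of $G$.

By Immerman's theorem~\cite{Imm87}, every logarithmic-space property of ordered structures is definable in \STCC. In the same way, every logarithmic-space mapping from ordered structures to ordered graphs is defined by an \STCC-transduction. If $\CC$ admits \LREC-definable canonization, we can pull these formulas back. So every logarithmic-space graph property agrees on $\CC$ with an \LREC-sentence, that is, \LREC{} captures \LOGSPACE{} on $\CC$.

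\section{Defining the Rank Decomposition in \STCC}\label{sec:decomp}

In this section we fix $k\ge1$ and let $G=(V,E)$ be a graph of rank-width at most $k$. A quantity is \emph{bounded} if it has an upper bound that does not depend on $G$. An object is \emph{definable from} $Y$ if it is defined by an \STCC-formula that does not depend on $G$ and uses $Y$ as a unary relation. We define a partition by its equivalence relation.

First we introduce the partitions that we work with. Then we construct such partitions from tuples of vertices and prove the Rank Decomposition Theorem by averaging over these tuples. Finally, we refine the parts into sets that can be named by boundedly many vertices.

\subsection{Anemones and their Basic Properties}

A partition $\CP$ of a set $Y\subseteq V$ is a \emph{$K$-anemone} if every union of parts has cut-rank at most $K$. The name is borrowed from matroid theory~\cite{OSW04}. For example, the partition of a module into its connected components is a $1$-anemone. A partition into boundedly many sets of bounded cut-rank is a $K$-anemone for a bounded $K$.

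\begin{lemma}\label{lem:random}
For all $K$ and $\varepsilon>0$ there is a $K'$ with the following property. Let $\CP$ be a partition of $Y$, and let $\CQ$ be a random $K$-anemone of $Y$. If any two vertices that are separated by $\CP$ are separated by $\CQ$ with probability at least $\varepsilon$, then $\CP$ is a $K'$-anemone.
\end{lemma}
\begin{proof}
Let $Z$ be a union of parts of $\CP$. Suppose that $Z$ contains a set $R_1$ of $2^t$ vertices with distinct neighborhoods in $Y\setminus Z$. For $i=1,\dots,t$, choose $w_i\in Y\setminus Z$ with both a neighbor and a non-neighbor in $R_i$. This divides $R_i$ into two sets. Let $R_{i+1}$ be one that is at least as large as the other, and pick $u_i$ from the other. For $i<j$, the vertex $w_i$ distinguishes $u_i$ from $u_j$.

Form a union $U$ of parts of $\CQ$ by taking each part independently with probability $\frac12$. For each $i$, we have $u_i\in U$ and $w_i\notin U$ with probability at least $\varepsilon/4$. The vertices $u_i$ for which this happens lie in distinct classes of $U$. Hence $\varepsilon t/4\le2^K$. So $Z$ has boundedly many neighborhoods in $Y\setminus Z$. Since $\rho(Y)\le K$, the cut-rank of $Z$ is bounded.
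\end{proof}

\noindent
In particular, the common refinement of boundedly many $K$-anemones of $Y$ is a $K'$-anemone for a bounded $K'$. Next we show that the edges between the parts of an anemone have a canonical description of bounded size.

\begin{lemma}\label{lem:shades}
Let $K$ be fixed and let $\CP$ be a $K$-anemone of $Y$. There is a partition of $Y$ into boundedly many \emph{shades}, definable from $\CP$, such that
\begin{enumerate}
\item the intersection of a shade with a part $P\in\CP$ is empty or a class of $P$,
\item the adjacency of two vertices in different parts depends only on their shades, and
\item every shade is contained in a class of $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q:=2^K$. Consider the graph $H$ whose vertices are the classes of the parts and the vertices in $V\setminus Y$. A class of a part $P$ is adjacent in $G$ to all or to none of a class of another part, and likewise to a vertex outside $Y$. These adjacencies are the edges of $H$. A \emph{swap} of two parts $P\ne P'$ is an automorphism of $H$ of order $2$ that exchanges the classes of $P$ with the classes of $P'$ and fixes all other vertices. If $\tau$ swaps $P,P'$ and $\tau'$ swaps $P,P''$, where $P'\ne P''$, then $\tau\tau'\tau$ swaps $P',P''$. Thus, being equal or having a swap is an equivalence relation on $\CP$. We call its equivalence classes \emph{families}.

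\begin{claim}
The number of families is bounded.
\end{claim}
\noindent
Let $t:=2q^q+1$. Suppose that there are $r\ge t^3$ parts from different families, all with the same number of classes. Number the classes of each part. A \emph{witness} for two of these parts is a vertex outside both that, for some $i$, is adjacent to the $i$th class of exactly one of them. Fix a witness for every pair that has one.

Choose $t$ of the parts at random. The expected number of chosen pairs whose fixed witness lies in a third chosen part is at most $\binom t2\frac{t-2}{r-2}<1$. So we can choose $t$ parts without such a pair. Their union $U$ has at most $q$ classes. Therefore three of them, say $P_1,P_2,P_3$, agree class by class in their neighborhoods outside $U$. It follows that no two of these three have a witness. Write $\alpha_a^i$ for the $i$th class of $P_a$. Then the four pairs
\[
(\alpha_1^i,\alpha_2^j),\quad(\alpha_3^i,\alpha_2^j),\quad(\alpha_3^i,\alpha_1^j),\quad(\alpha_2^i,\alpha_1^j)
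\]
are all adjacent or all non-adjacent. Hence the numbering defines a swap of $P_1$ and $P_2$, a contradiction. This proves the claim.

In a family with at least three parts, the swap of $P$ and $P'$ is unique. Indeed, the images of a class of $P$ under two swaps are classes of $P'$ with the same neighbors outside $P\cup P'$. In particular, they have the same neighbors in a third part $P''$ of the family. A swap of $P$ and $P''$ shows that they have the same neighbors in $P$ as well, so they are equal.

For a class of a part in such a family, let its shade be the union of the class and its images under all swaps. By uniqueness and the conjugation rule above, these sets are equal or disjoint and satisfy (1). Every class of a part in a smaller family is a shade of its own. Property (3) holds since swaps fix $V\setminus Y$. The swaps in the families of size at least three preserve all shades and generate all permutations of the parts within these families. This gives (2). A swap can be specified by at most $q$ pairs of representatives, so the shades are first-order definable from $\CP$.
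\end{proof}

\subsection{Partitions from Anchors}

Let $S=(a_1,\dots,a_m,b_1,\dots,b_m)$ be a tuple of vertices, which we call \emph{anchors}. Let $A:=\{a_1,\dots,a_m\}$ and $B:=\{b_1,\dots,b_m\}$. We define a partition $\Pi(S)$ of $V$. If $A\cap B\neq\emptyset$ or $\kappa(A,B)>k$, then $\Pi(S):=\{V\}$. Otherwise, let $X_0$ be the least minimum $(A,B)$-cut. Let $X_1,\dots,X_t$ be the minimal ones among the minimum cuts that properly contain $X_0$. Any two of them intersect in $X_0$. The parts of $\Pi(S)$ are
\[
X_0,\quad X_1\setminus X_0,\ \dots,\ X_t\setminus X_0,\quad V\setminus(X_0\cup\dots\cup X_t).
\]
Every union of parts, or else its complement, has the form $X$ or $X\setminus X_0$ for a minimum cut $X$. Hence $\Pi(S)$ is a $2k$-anemone. For fixed $m$, it is defined from $S$ by a formula of low rank \MSO.

The following lemma says that anchors on the two sides of a cut of small rank separate most further pairs across the cut.

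\begin{lemma}\label{lem:bad}
There is a number $b$ that depends only on $k$ such that the following holds for all $m\ge1$. Let $\rho(X)\le k$, let $a_0,\dots,a_m\in X$, and let $b_0,\dots,b_m\in V\setminus X$. Let $S_i$ be the tuple of anchors obtained by omitting $a_i$ and $b_i$. Then $\Pi(S_i)$ separates $a_i$ and $b_i$ for all but at most $b$ indices $i$.
\end{lemma}
\begin{proof}
Let $A:=\{a_0,\dots,a_m\}$ and $B:=\{b_0,\dots,b_m\}$. Then $\kappa(A,B)\le k$. Choose $A'$ and $B'$ by Observation~\ref{obs:cuts}(3), and let $I$ be a set of at most $2k$ indices that accounts for all their elements. Let $\mathcal L$ be the set of minimum $(A',B')$-cuts. For $i\notin I$, the minimum cuts for $S_i$ are exactly the members of $\mathcal L$ that are cuts for $S_i$.

Let $X_*$ be the least minimum $(A,B)$-cut. For $U\subseteq X_*$, let $\cl(U)$ be the least member of $\mathcal L$ that contains $U$. We have $\cl(U)=\cl(\emptyset)\cup\bigcup_{u\in U}\cl(u)$ and $X_*=\cl(A)$. For $i\notin I$, the least minimum cut for $S_i$ is $X_i:=\cl(\{a_j\mid j\ne i\})$.

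Call $i\notin I$ \emph{bad} if $\Pi(S_i)$ does not separate $a_i$ and $b_i$. Let $i$ be bad. Since $a_i\in X_*$ and $b_i\notin X_*$, we have $a_i\notin X_i$, and $X_*\setminus X_i$ is not a part of $\Pi(S_i)$. So there is a $Z_i\in\mathcal L$ with $X_i\subsetneq Z_i\subsetneq X_*$. It does not contain $a_i$, because otherwise it would contain $\cl(A)$. Pick $h_i\in Z_i\setminus X_i$. Then
\begin{equation}\label{eq:identity}
h_i\in\cl(a_j)\iff i=j.
\end{equation}
Let $Z:=\cl(\{h_i\mid i\text{ bad}\})$. For bad $i$ we have $a_i\notin Z$, because $\cl(h_i)\subseteq Z_i$ and $\cl(h_j)\subseteq\cl(a_j)\subseteq X_i$ for bad $j\neq i$.

The relation $x\in\cl(y)$ is defined from $A'$ and $B'$ by an \MSO-formula that depends only on $k$. Apply Proposition~\ref{prop:comp} to this formula and the set $Z$, whose cut-rank is at most $k$. By \eqref{eq:identity}, the vertices $h_i$ with bad $i$ yield pairwise different inner types. So the number of bad indices is bounded in terms of $k$.
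\end{proof}

\noindent
From now on we fix $m:=2b$ and $\eta:=9^{-m}/8$.

\subsection{The Rank Decomposition Theorem}

Let $Y\subseteq V$ with $|Y|\ge2$ and $\rho(Y)\le3k$. A \emph{variant} of a tuple $S\in Y^{2m}$ is obtained by replacing any number of its entries, possibly none, by vertices outside $Y$. For $S$ chosen uniformly from $Y^{2m}$, we let
\begin{align*}
d_Y(u,w)&:=\Pr\big[\Pi(S)\text{ separates }u\text{ and }w\big] &&\text{for }u,w\in V,\\
d^*_Y(u,w)&:=\Pr\big[\Pi(S')\text{ separates }u\text{ and }w\text{ for some variant }S'\text{ of }S\big] &&\text{for }u,w\in Y.
\end{align*}
The function $d_Y$ is a pseudometric on $V$.

\begin{definition}
The set $Y$ is \emph{cohesive} if the graph on $Y$ in which $u,w$ are adjacent when $d^*_Y(u,w)<\eta$ is connected. It is \emph{isolated} if $d_Y(u,w)\ge\eta$ for all $u\in Y$ and $w\in V\setminus Y$. A \emph{knot} is a set $Y$ with $|Y|\ge2$ and $\rho(Y)\le3k$ that is cohesive and isolated.
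\end{definition}

\begin{theorem}[Rank Decomposition Theorem]\label{thm:rdt}
There is a bounded number $K_1$ such that the following holds.
\begin{enumerate}
\item The knots of $G$ form a laminar family.
\item Every set $Y$ with $|Y|\ge2$ and $\rho(Y)\le3k$ that is not a knot has a proper $K_1$-anemone $D(Y)$.
\item Whether $Y$ is a knot is definable from $Y$, and so is $D(Y)$.
\end{enumerate}
\end{theorem}

\noindent
We prove the theorem in four lemmas.

\begin{lemma}\label{lem:laminar}
The knots form a laminar family.
\end{lemma}
\begin{proof}
Let $Y$ and $Y'$ be knots with $|Y|\le|Y'|$. Suppose that $Y$ meets both $Y'$ and $V\setminus Y'$. Since $Y$ is cohesive, there are $u\in Y\cap Y'$ and $w\in Y\setminus Y'$ with $d^*_Y(u,w)<\eta$.

A uniform element of $Y'$ takes each value in $Y$ with probability at most $1/|Y|$. So we can couple it with a uniform element of $Y$ such that the two are equal whenever the former lies in $Y$. We do this independently for all $2m$ coordinates. This couples a uniform $S'\in(Y')^{2m}$ with a uniform $S\in Y^{2m}$ such that $S'$ is always a variant of $S$. Hence $d_{Y'}(u,w)\le d^*_Y(u,w)<\eta$, and $Y'$ is not isolated, a contradiction.
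\end{proof}

\begin{lemma}\label{lem:noncohesive}
If $Y$ is not cohesive, then the connected components of the graph in the definition of cohesiveness form a proper $K$-anemone for a bounded $K$.
\end{lemma}
\begin{proof}
Fix $S\in Y^{2m}$ and the positions that are replaced in a variant $S'$. By Proposition~\ref{prop:comp}, the restriction of $\Pi(S')$ to $Y$ depends only on the outer type of $S'$. Therefore the variants of $S$ produce at most $N$ different restrictions, for a bounded $N$. Each of them is a $5k$-anemone of $Y$.

Choose $S$ uniformly, and then choose one of these restrictions uniformly. Two vertices in different components are separated with probability at least $\eta/N$. Now apply Lemma~\ref{lem:random}.
\end{proof}

\begin{lemma}\label{lem:diameter}
There are $u_1,u_2\in Y$ with $d_Y(u_1,u_2)\ge4\eta$.
\end{lemma}
\begin{proof}
Take $X$ from Observation~\ref{obs:balanced}(1) for the set $Y$. Choose $a_0,\dots,a_m$ from $Y\cap X$ and $b_0,\dots,b_m$ from $Y\setminus X$, uniformly and independently. By Lemma~\ref{lem:bad} and symmetry, $\Pi(S_0)$ fails to separate $a_0$ and $b_0$ with probability at most $b/(m+1)<\frac12$. So there are values $u_1,u_2$ of $a_0,b_0$ that are separated by $\Pi(S_0)$ with probability at least $\frac12$.

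A uniform tuple from $Y^{2m}$ has its first $m$ entries in $X$ and its last $m$ entries outside $X$ with probability at least $9^{-m}$. Conditioned on this event, it is distributed like $S_0$. Hence $d_Y(u_1,u_2)\ge9^{-m}/2=4\eta$.
\end{proof}

\begin{lemma}\label{lem:nonisolated}
If $Y$ is not isolated, then it has a proper partition into boundedly many sets of bounded cut-rank that is definable from $Y$.
\end{lemma}
\begin{proof}
Call $w\in V\setminus Y$ \emph{near} if $d_Y(u,w)<\eta$ for some $u\in Y$. There is a near vertex. Fix one, say $w$, and consider the balls $B_\theta:=\{x\in V\mid d_Y(x,w)<\theta\}$.

We first bound their average cut-rank by the usual uncrossing argument (compare~\cite{Lov83}). Let $M:=|Y|^{2m}$, and list for each $S\in Y^{2m}$ the part of $\Pi(S)$ that contains $w$. These $M$ sets have cut-rank at most $2k$. As long as two of them are incomparable, replace them by their union and their intersection. This does not increase the sum of the cut-ranks, and it does not change how often a vertex is covered. It increases the sum of the squares of the sizes, so the process ends. It ends with the chain $U_1\supseteq\dots\supseteq U_M$, where $U_j$ consists of the vertices that are covered at least $j$ times. For $0<\theta\le1$ we have $B_\theta=U_{\lfloor(1-\theta)M\rfloor+1}$. Thus
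\[
\int_0^1\rho(B_\theta)\,d\theta=\frac1M\sum_{j=1}^M\rho(U_j)\le2k,
\]
and $\rho(B_\theta)\le2k/\eta$ for some $\theta\in[\eta,2\eta]$.

Let $Z_w$ be the smallest set of the form $B_\theta\cap Y$ with $\theta\in[\eta,2\eta]$ whose cut-rank is at most $2k/\eta+3k$. It is non-empty because $w$ is near. By Lemma~\ref{lem:diameter} and the triangle inequality, some vertex of $Y$ has distance at least $2\eta$ from $w$. So $Z_w\ne Y$.

The set $Z_w$ is determined by the function $u\mapsto d_Y(u,w)$ on $Y$. By Proposition~\ref{prop:comp}, this function depends only on the outer type of $w$. Hence there are boundedly many distinct sets $Z_w$. We put two vertices of $Y$ in the same part if they lie in the same sets $Z_w$ for near $w$.

By Proposition~\ref{prop:lowrank}, the partition $\Pi(S)$ is \STC-definable from $S$. So the integers $M\cdot d_Y(x,w)$ can be obtained by counting tuples. Each ball is given by $w$ and an integer threshold. It follows that the partition is definable from $Y$.
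\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rdt}]
Part (1) is Lemma~\ref{lem:laminar}. If $Y$ is not cohesive, let $D(Y)$ be the partition from Lemma~\ref{lem:noncohesive}. If it is cohesive but not isolated, let $D(Y)$ be the partition from Lemma~\ref{lem:nonisolated}. Both $d_Y$ and $d_Y^*$ are obtained by counting tuples that satisfy an \STC-formula, and connected components are definable in \STC. This gives (3).
\end{proof}

\subsection{States}

The parts of $D(Y)$ may have cut-rank larger than $3k$. Moreover, a graph may have exponentially many sets of small cut-rank, so a formula cannot range over all of them. We remove both problems by refining the parts.\begin{lemma}\label{lem:reduce}
Let $K$ be fixed. Every non-empty set $Z$ with $\rho(Z)\le K$ has a partition into boundedly many sets of cut-rank at most $3k$ that is definable from $Z$.
\end{lemma}
\begin{proof}
Suppose that $d:=\rho(Z)>3k$. It suffices to define a partition into boundedly many sets of cut-rank less than $d$, since we can then repeat this at most $K$ times.

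Consider all disjoint $A,B\subseteq V\setminus Z$ of size at most $K$ with $\kappa(A,B)\le k$, and for each such pair the least minimum $(A,B)$-cut. By Proposition~\ref{prop:comp}, these cuts have boundedly many different intersections with $Z$. Put two vertices of $Z$ in the same part if they lie in the same cuts. This partition is definable in low rank \MSO.

Choose $d$ vertices outside $Z$ whose neighborhoods in $Z$ span the neighborhoods in $Z$ of all vertices outside $Z$. By Observation~\ref{obs:balanced}(1), we can divide them into sets $A,B$ of size at most $\frac23d$ with $\kappa(A,B)\le k$. Let $X$ be the least minimum $(A,B)$-cut. In the matrix that defines $\rho(Z\cap X)$, all columns are spanned by those of $(Z\setminus X)\cup B$ and those of $A$. Hence
\[
\rho(Z\cap X)\le\rho(X)+|A|\le k+\tfrac23d<d.
\]
The same holds for $Z\setminus X$. Each part arises from one of these two sets by intersecting it with further cuts or their complements. By Observation~\ref{obs:cuts}(2), this does not increase the cut-rank.
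\end{proof}

\noindent
For $T\subseteq V$, the \emph{$T$-color} of a vertex is its neighborhood in $T$. A \emph{$T$-flip} of $G$ is given by a symmetric function $f$ from pairs of $T$-colors to $\{0,1\}$. It is the graph obtained by inverting the adjacency of those pairs of vertices on whose colors $f$ has value $1$. For vertices in different connected components of the flip, adjacency in $G$ is given by $f$. The following description of low-rank sets is the idea behind Proposition~\ref{prop:lowrank}. We include a proof of the form we need.

\begin{lemma}\label{lem:flip}
There is a bounded $p$ such that every $Z$ with $\rho(Z)\le3k$ is a union of connected components of a $T$-flip with $|T|\le p$.
\end{lemma}
\begin{proof}
Let $T_0$ contain one vertex from every class of $Z$ and of $V\setminus Z$. For a $T_0$-color $\alpha$, let $\alpha^+$ and $\alpha^-$ be its vertices inside and outside $Z$. For all colors $\alpha,\beta$, the set $\alpha^+$ is completely adjacent or completely non-adjacent to $\beta^-$. The only obstacles to a symmetric $f$ are pairs $\alpha\ne\beta$ where all four sets are non-empty, $\alpha^+$ is completely adjacent to $\beta^-$, and $\beta^+$ has no edge to $\alpha^-$.

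Consider such a pair. By the minimax theorem, there is a distribution on $\beta^+$ that gives weight at least $\frac12$ to the neighbors of each vertex in $\alpha^+$, or there is a distribution on $\alpha^+$ that gives weight at least $\frac12$ to the non-neighbors of each vertex in $\beta^+$. The VC-dimension is bounded, so we can apply the $\varepsilon$-net theorem~\cite{HW87}. In the first case it gives a bounded subset of $\beta^+$ in which every vertex of $\alpha^+$ has a neighbor. No vertex of $\alpha^-$ has a neighbor in it. In the second case it gives a bounded subset of $\alpha^+$ in which every vertex of $\beta^+$ has a non-neighbor. No vertex of $\beta^-$ has one.

Add these subsets to $T_0$ for all obstacles. Then, for each obstacle, the new colors distinguish $\alpha^+$ from $\alpha^-$ or $\beta^+$ from $\beta^-$. So no obstacle remains.
\end{proof}

\begin{lemma}\label{lem:name}
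There is a finite set $\Psi$ of \STC-formulas with the following property. Every non-empty $Z$ with $\rho(Z)\le3k$ has a $K$-anemone $N(Z)$, for a bounded $K$, that is definable from $Z$. Each of its parts has cut-rank at most $3k$ and is defined in $G$ by a formula from $\Psi$ with vertices as parameters.
\end{lemma}
\begin{proof}
Let $c:=2^p$. Call $C\subseteq Z$ \emph{free} if there are disjoint $C',C''\subseteq V\setminus Z$ with $\kappa(C',C'')\le c$ such that
\[
C',\qquad C'\cup C,\qquad V\setminus C'',\qquad V\setminus(C''\cup C)
\]
are all minimum $(C',C'')$-cuts. Let two vertices of $Z$ be in the same part of $N(Z)$ if they lie in the same free sets. The sets $C,C',C''$ have cut-rank at most $2c$, so $N(Z)$ is definable in low rank \MSO. By Observation~\ref{obs:cuts}(2), its parts have cut-rank at most $3k$.

For fixed $C',C''$, the free sets are closed under union, intersection and difference by Observation~\ref{obs:cuts}(1). For the difference of $C$ and $D$, note that
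\begin{align*}
C'\cup(C\setminus D)&=(C'\cup C)\cap\big(V\setminus(C''\cup D)\big),\\
V\setminus\big(C''\cup(C\setminus D)\big)&=\big(V\setminus(C''\cup C)\big)\cup(C'\cup D).
\end{align*}
So the minimal non-empty free sets for $C',C''$, together with the rest of $Z$, form a $(2c+3k)$-anemone. By Proposition~\ref{prop:comp}, only boundedly many anemones arise in this way. Their common refinement is $N(Z)$, and Lemma~\ref{lem:random} shows that it is a $K$-anemone for a bounded $K$.

It remains to name the parts. Take a flip from Lemma~\ref{lem:flip}, with function $f$. Every union of its components has cut-rank at most $c$. The \emph{palette} of a component is the set of colors of its vertices. A component $C\subseteq Z$ is \emph{loose} if two further components $C',C''\subseteq V\setminus Z$ have the same palette.

\begin{claim}
Every loose component is free.
\end{claim}
\noindent
The sets $C'$, $C''$, $C'\cup C$ and $C''\cup C$ all have the same cut-rank $j\le c$, namely the rank of $f$ between the palette of $C$ and the set of all colors that occur. Let $X$ be any $(C',C'')$-cut, and let $X':=(X\setminus C')\cup C''$. The matrices that define $\rho(X)$ and $\rho(X')$ agree up to repeating rows and columns. Hence
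\[
2\rho(X)=\rho(X)+\rho(X')\ge\rho(X\setminus X')+\rho(X'\setminus X)=\rho(C')+\rho(C'')=2j.
\]
So $\kappa(C',C'')=j$, and the claim follows.

Let $Z^\circ$ be the union of the components in $Z$ that are not loose. Among the components with any given palette, $Z^\circ$ contains none, or all but at most one. Hence $Z^\circ$ is defined by one of finitely many \STC-formulas with boundedly many parameters, and so is every single component.

Let $P\in N(Z)$ and $u\in P$. By the claim, $P$ is contained in a set $W$ that is either $Z^\circ$ or a loose component. For every $Z'\supseteq W$ with $\rho(Z')\le3k$, intersect $W$ with the part of $N(Z')$ that contains $u$. By Proposition~\ref{prop:comp}, applied to $W$, this gives a family of boundedly many sets, and $P$ is one of them. So there are boundedly many vertices on which $P$ differs from every other member of the family. With these vertices, $u$ and $W$ as parameters, $P$ is defined by one of finitely many formulas of low rank \MSO. We apply Proposition~\ref{prop:lowrank} and substitute the definition of $W$.
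\end{proof}

\noindent
We add formulas for $V$ and for the singletons to $\Psi$. A \emph{state} is a non-empty set of cut-rank at most $3k$ that is defined by a formula from $\Psi$ with parameters. States are represented by tuples of bounded length, and it is definable whether two tuples represent the same state. Applying Lemma~\ref{lem:name} to each of the boundedly many parts from Lemma~\ref{lem:reduce}, we obtain the following.

\begin{corollary}\label{cor:refine}
For every $K$ there is a $K'$ such that every non-empty $Z$ with $\rho(Z)\le K$ has a $K'$-anemone $R(Z)$, definable from $Z$, whose parts are states. We may take $R(Z)=\{Z\}$ if $Z$ is a state.
\end{corollary}

\section{The Unfolding Theorem}\label{sec:unfold}

Our decompositions will involve choices. We record all alternatives in a directed acyclic graph, and we would like to canonize the tree that is obtained by unfolding it. The nodes of this tree are paths of unbounded length, so they are not available as tuples. In this section we show that \LREC{} can work on the acyclic graph directly, provided that a certain weight is polynomial.

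A \emph{colored dag} is a directed acyclic graph whose nodes are colored with numbers and in which one node is distinguished as the \emph{root}. Two nodes are \emph{alike}, written $v\approx v'$, if they have the same color and there is a bijection between their children that maps every child to an alike one. For a child $x$ of $v$, let $\mu(v,x)$ be the number of children of $v$ that have the same color as $x$. We let
\[
\load(x):=\max\Big\{1,\ \sum_{v\to x}\mu(v,x)\Big\}.
\]
The \emph{weight} of a path is the product of the loads of its nodes. The \emph{weight} of the dag is the maximum weight of a path.

We order the $\approx$-classes by induction on the height. Two classes are compared first by color. If the colors are equal, we consider the least class that occurs a different number of times among their children. The class that has more of these children is the smaller one. The \emph{reduct} of the dag is the ordered structure that consists of the $\approx$-classes with this order, their colors, the class of the root, and, for any two classes, the number of children that a node of the first has in the second. Numbers are represented in an additional ordered sort.

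\begin{theorem}[Unfolding Theorem]\label{thm:unfold}
Let $\CC$ be a graph class. Suppose that an \LREC-transduction maps every $G\in\CC$ to a colored dag whose colors and weight are polynomially bounded in $n$. Suppose also that a logarithmic-space algorithm computes a graph isomorphic to $G$ from the reduct of this dag. Then $\CC$ admits \LREC-definable canonization.
\end{theorem}
\begin{proof}
It suffices to define $\approx$ and the order in \LREC. Then the reduct is definable, and we can compose it with the transduction that Immerman's theorem provides for the algorithm. Let $w$ be the weight of the dag. We construct two circuits and apply Observation~\ref{obs:circuit}.

\medskip\noindent
\emph{Defining $\approx$.}
There is a gate $I(v,v')$ for every pair of nodes. It is a false sink unless $v$ and $v'$ have the same color and the same number of children of each color. Otherwise it is a conjunction with one input for every child $x$ of $v$. If $\mu(v,x)=1$, this input is $I(x,x')$ for the unique child $x'$ of $v'$ with the color of $x$. If $\mu(v,x)>1$, it is a gate $A(v,v',x)$. In the following, $y$ ranges over the children of $v$ with the color of $x$, the nodes $x',y'$ range over the children of $v'$ with this color, and $j\in[\mu(v,x)]$.
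\begin{itemize}
\item $A(v,v',x)$ is the disjunction of all $B(v,v',x,x',j)$.
\item $B(v,v',x,x',j)$ is the conjunction of $I(x,x')$, $L(v,v',x,j)$ and $L'(v,v',x',j)$.
\item $L(v,v',x,j)$ is true if exactly $j$ of the gates $I(x,y')$ are true.
\item $L'(v,v',x',j)$ is true if exactly $j$ of the gates $I(y,x')$ are true.
\end{itemize}
Assume inductively that the gates $I$ are correct on the children. Then $I(v,v')$ states that every $\approx$-class that occurs among the children of $v$ occurs equally often among the children of $v'$. As both nodes have the same number of children, this means $v\approx v'$.

The gates $A$ and $B$ have in-degree $1$, and the gates $L$ and $L'$ have in-degree $\mu:=\mu(v,x)=\mu(v',x')$. A pair $(v,v')$ contributes at most $1$ to the in-degree of $I(x,x')$ if $\mu=1$, and at most $3\mu\le\mu^4$ otherwise. Hence this in-degree is at most
\[
\sum_{v\to x}\ \sum_{v'\to x'}\mu(v,x)^2\mu(v',x')^2\le\load(x)^2\load(x')^2.
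\]
So a passage from $I(v,v')$ to $I(x,x')$ contributes at most $\load(x)^3\load(x')^2$ to the product of the in-degrees. A path in the circuit projects to two paths in the dag. Therefore the product is at most $w^5$.

\medskip\noindent
\emph{Defining the order.}
We may now use $\approx$ in the definition of a circuit. For a pair $(v,v')$, call a child of one of the two nodes \emph{surplus} if its $\approx$-class occurs more often among the children of this node than among those of the other. The gate $P(v,v')$ is to state that $v$ is smaller than $v'$. If the colors differ or $v\approx v'$, it is a sink with the appropriate value. Otherwise it is the disjunction of gates $Q(v,v',x)$ for the surplus children $x$ of $v$. The gate $Q(v,v',x)$ is the conjunction of $P(x,x')$ for the surplus children $x'$ of $v'$. This is the definition of the order.

The gates $Q$ have in-degree $1$, and $P(x,x')$ has in-degree at most $\load(x)\load(x')$. So the product of the in-degrees along a path is at most $w^2$.
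\end{proof}

\section{Capturing Logarithmic Space on Graphs of Bounded Rank-Width}\label{sec:rw}

In this section we prove Theorem~\ref{thm:main}. We keep the conventions of Section~\ref{sec:decomp}.

\subsection*{Sketch of the Proof}
Starting with $V$, we split states canonically and refine the parts into states. At a knot we have to choose a piece to remove, and we choose one of the largest knots inside it. By laminarity, there are few alternatives if these knots are large. If they are small, then there are many alternatives, but the next choice is made in a much smaller set. At every step we must also number the boundedly many shades. To afford this, we balance the decomposition to logarithmic depth. The result is a colored dag of polynomial weight, to which we apply the Unfolding Theorem.

\subsection*{Step 1: Rings and Beads}
From now on, we only consider knots that are states. For a knot $Y$, let $s(Y)$ be the largest size of a knot that is properly contained in $Y$, or $s(Y):=1$ if there is none. The \emph{beads} of $Y$ are the knots of size $s(Y)$ in $Y$, or the singletons in $Y$ if $s(Y)=1$. By Theorem~\ref{thm:rdt}(1), the beads are pairwise disjoint. So there are at most $|Y|/s(Y)$ of them.

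A \emph{ring} is a knot $Y$ with $s(Y)\le|Y|/2$. Let $h(Y):=\lfloor\log|Y|\rfloor$. Distinct rings that intersect are nested, and one is at most half as large as the other. Hence they have different values of $h$.

Let $Y$ be a state with $|Y|\ge2$ that is not a ring. If $Y$ is not a knot, let $D'(Y):=D(Y)$. If $Y$ is a knot, then it has a unique bead $Y'$, and we let $D'(Y):=\{Y',Y\setminus Y'\}$.

Fix $R$ by Corollary~\ref{cor:refine} for $K:=\max\{K_1,6k\}$. The \emph{successors} of a $K$-anemone $\CP$ are the states in the partitions $R(P)$ for $P\in\CP$.

\subsection*{Step 2: Balancing}
Again let $Y$ be a state with $|Y|\ge2$ that is not a ring, and let $Y_0:=Y$. As long as $Y_i$ is not a ring and some successor of $D'(Y_i)$ has more than $|Y|/2$ vertices, let $Y_{i+1}$ be this successor. Suppose that the sequence ends with $Y_j$. We define
\[
B(Y):=\begin{cases}D'(Y)&\text{if }j=0,\\ \{Y_j,\ Y\setminus Y_j\}&\text{if }j>0.\end{cases}
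\]
This is a proper $K$-anemone. It is definable by a deterministic transitive closure on the set of states.

\begin{lemma}\label{lem:halving}
If $Y'$ is a successor of $B(Y)$ and $Y''$ is a successor of $B(Y')$, then $|Y''|\le|Y|/2$.
\end{lemma}
\begin{proof}
We may assume that $|Y'|>|Y|/2$. Then $j>0$ and $Y'=Y_j$. Since $B(Y')$ is defined, $Y'$ is not a ring. So all successors of $D'(Y')$ have at most $|Y|/2$ vertices. If $B(Y')=D'(Y')$, we are done. Otherwise, one part of $B(Y')$ is contained in a successor of $D'(Y')$, and the other has fewer than $|Y'|/2$ vertices.
\end{proof}

\noindent
A \emph{context} is the symbol $\top$ or a pair $(Y,Y')$ of a ring $Y$ and one of its beads $Y'$. For each context $\omega$ we define a rooted tree $T_\omega$. Every node $t$ carries a set $Z_t$. At an inner node, the sets at the children form a partition $\CP_t$ of $Z_t$. The levels alternate between \emph{state nodes} and \emph{part nodes}, starting with a state node.
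\begin{itemize}
\item For $\omega=\top$, the root carries $V$. For $\omega=(Y,Y')$, the root carries $Y$ and has the partition $\{Y',Y\setminus Y'\}$.
\item A state node that has not been given a partition by the first rule is a leaf if $Z_t$ is a singleton or a ring. Otherwise $\CP_t:=B(Z_t)$.
\item At a part node, $\CP_t:=R(Z_t)$.
\end{itemize}
A state occurs at no more than one state node of $T_\omega$. It occurs if and only if, for some vertex $v$, it is reached from the root by repeatedly passing to the successor that contains $v$. A part node is given by its parent and a vertex. So the trees $T_\omega$ are definable in \STCC, uniformly in $\omega$.

All $\CP_t$ are $K'$-anemones for one bounded $K'$. Let $L$ bound the number of classes of each $Z_t$ and the number of shades of each $\CP_t$ (Lemma~\ref{lem:shades}). A \emph{numbering} of the classes or of the shades is an injective mapping into $[L]$. It can be represented by a bounded tuple of vertices and numbers.

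\subsection*{Step 3: The Colored Dag}
A ring may be a leaf in the trees of many larger rings. To keep the loads small, we let every node of the dag remember through which rings it was reached. We cannot store these rings, but we can store their values of $h$.

A \emph{history} is a set $H\subseteq\{1,\dots,\lfloor\log n\rfloor\}$. It is encoded by a number less than $2n$. It \emph{fits} the context $\top$ if $H=\emptyset$. It fits a ring $Y$, and every context $(Y,Y')$, if $\min H=h(Y)$. The dag has three kinds of nodes.
\begin{itemize}
\item A \emph{set node} is a tuple $(H,\omega,t,\lambda)$, where $H$ fits $\omega$, $t$ is a node of $T_\omega$, and $\lambda$ is a numbering of the classes of $Z_t$.
\item An \emph{operation node} is a tuple $(H,\omega,t,\lambda,\sigma)$, where in addition $t$ is an inner node and $\sigma$ is a numbering of the shades of $\CP_t$.
\item A \emph{ring node} is a tuple $(H,Y,\lambda)$, where $H$ fits the ring $Y$ and $\lambda$ is a numbering of the classes of $Y$.
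\end{itemize}
The \emph{set of} a node is $Z_t$ or $Y$, respectively. The arcs are as follows.
\begin{enumerate}
\item If $t$ is an inner node, then $(H,\omega,t,\lambda)$ points to all nodes $(H,\omega,t,\lambda,\sigma)$.
\item The node $(H,\omega,t,\lambda,\sigma)$ points to $(H,\omega,t',\sigma_{t'})$ for each child $t'$ of $t$. Here $\sigma_{t'}$ is the numbering of the classes of $Z_{t'}$ that $\sigma$ induces by Lemma~\ref{lem:shades}(1).
\item If $t$ is a leaf and $Z_t$ is a ring, then $(H,\omega,t,\lambda)$ points to $(H\cup\{h(Z_t)\},Z_t,\lambda)$.
\item The node $(H,Y,\lambda)$ points to $(H,(Y,Y'),r,\lambda)$ for each bead $Y'$ of $Y$, where $r$ is the root of $T_{(Y,Y')}$.
\end{enumerate}
In rule (3), the number $h(Z_t)$ is smaller than all elements of $H$, so the new history fits. The root of the dag is the set node for the root of $T_\top$ in which the only class of $V$ has number $1$.

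The color of a node encodes its kind and the size of its set. If the set is a singleton, the color also encodes the value of $\lambda$. The color of an operation node encodes two further tables. The first lists the pairs of numbers of shades that contain adjacent vertices from different parts. The second maps the number of each shade to the $\lambda$-number of the class that contains it, which exists by Lemma~\ref{lem:shades}(3). The whole colored dag is defined by an \STCC-transduction.

\subsection*{Step 4: Bounding the Weight}

\begin{lemma}\label{lem:weight}
The weight of the dag is polynomially bounded in $n$.
\end{lemma}
\begin{proof}
We bound the loads case by case.

An operation node has one parent, and this parent has at most $L!$ children. So its load is at most $L!$.

Consider a set node for a child $t'$ of $t$ in $T_\omega$. Its parents are operation nodes with the same $H$ and $\omega$ and with the tree node $t$. There are at most $(L!)^2$ of them. Children of equal color have disjoint sets of equal size. So the load is at most $(L!)^2\,|Z_t|/|Z_{t'}|$.

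A set node for the root of $T_{(Y,Y')}$ has one parent, and its load is at most $|Y|/s(Y)$. A set node for the root of $T_\top$ has no parent.

Finally, consider a ring node $(H,Y,\lambda)$. Each of its parents has only one child and has the history $H':=H\setminus\{h(Y)\}$. If $H'=\emptyset$, there is at most one parent. Otherwise, the context of a parent belongs to a ring $Y^*\supsetneq Y$ with $h(Y^*)=\min H'$. There is at most one such ring, and each of its beads accounts for at most one parent. So the load is at most $|Y^*|/s(Y^*)$.

Now consider a path, and let $Y_1\supsetneq Y_2\supsetneq\cdots$ be the rings of the contexts and ring nodes on it. Since $|Y_{i+1}|\le s(Y_i)$, we have
\[
\prod_i\frac{|Y_i|}{s(Y_i)}\le n.
\]
Each of these factors occurs at most twice among the bounds above. If the path starts with a ring node, there is one additional factor, which is at most $n$. The ratios $|Z_t|/|Z_{t'}|$ telescope to at most $n$. So the weight is at most $n^4\,(L!)^{2\ell}$, where $\ell$ is the number of nodes on the path.

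There are at most $\log n$ rings on the path. Between two of them, Lemma~\ref{lem:halving} shows that the size of the set is halved within a constant number of steps. Hence $\ell=O(\log n)$.
\end{proof}

\subsection*{Step 5: Recovering the Graph}

We associate with every $\approx$-class an ordered graph whose vertices are labeled with numbers in $[L]$.
\begin{itemize}
\item For a sink, whose set is a singleton, take one vertex with the label given by the color.
\item For any other class of set nodes or ring nodes, take the graph of the least class of children.
\item For a class of operation nodes, list the graphs of the classes of children in increasing order, each as often as it occurs. Add the edges between different members of the list that the first table prescribes. Then relabel the vertices by the second table.
\end{itemize}
By induction and Lemma~\ref{lem:shades}(2), the graph associated with a node that has set $Z$ and numbering $\lambda$ is isomorphic to $G[Z]$, labeled by $\lambda$. In particular, the graph of the root is isomorphic to $G$.

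This graph can be computed from the reduct in logarithmic space. The colors contain the sizes of all the associated graphs. Given two distinct positions, we descend from the root and keep only the current class and two offsets, until the positions fall into different members of the list at an operation node. We then continue the descent separately for each position, and compose the relabeling tables on the way. This gives the two labels, and the first table of the operation node tells whether the positions are adjacent.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $k\ge1$. By Steps 3--5, the class of graphs of rank-width at most $k$ satisfies the hypotheses of Theorem~\ref{thm:unfold}. So it admits \LREC-definable canonization, and the capturing result follows as explained in Section~\ref{sec:prelim}.
\end{proof}

\begin{corollary}
\LREC{} captures \LOGSPACE{} on every graph class of bounded clique-width and on every graph class of bounded treewidth. Canonization on these classes is computable in logarithmic space.
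\end{corollary}

\section{Capturing Logarithmic Space on Permutation Graphs}\label{sec:perm}

Permutation graphs have unbounded rank-width. In this section we treat them by combining the Unfolding Theorem with modular decomposition.

A \emph{module} is a non-empty vertex set with only one class. A graph is \emph{prime} if its only modules are the singletons and the whole vertex set. In the modular decomposition tree~\cite{Gal67}, the children of a module $M$ with $|M|\ge2$ partition $M$ into modules. Contracting the children gives the \emph{contraction} of $M$. It is isomorphic to an induced subgraph, and it is edgeless, complete, or prime with at least four vertices. Gru{\ss}ien~\cite{Gru19a} proved that the modular decomposition is definable in \STCC.

\begin{theorem}\label{thm:modular}
Let $\CC$ be a graph class that is closed under induced subgraphs. Suppose that there are a number $r$ and an \LREC-formula $\varphi(\bar z,x,y)$ with the following property: on every prime graph in $\CC$ with at least four vertices, $\varphi$ defines at least one and at most $r$ different linear orders as the parameters $\bar z$ vary. Then $\CC$ admits \LREC-definable canonization.
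\end{theorem}
\begin{proof}
We define a colored dag. It has a node for every module $M$ of the modular decomposition tree, and its root is $V$. The color of $M$ encodes $|M|$, the number of children of $M$ in the tree, and which of the three kinds of contraction $M$ has. If the contraction is edgeless or complete, then $M$ points to its children.

Suppose that the contraction is prime with at least four vertices. Call a child \emph{heavy} if it has more than $|M|/2$ vertices, and \emph{light} otherwise. The node $M$ points to its heavy child, if there is one. It also points to an \emph{order node} for each linear order that $\varphi$ defines on the contraction. An order node has the following children:
\begin{itemize}
\item a sink with a color that encodes $(i,j)$, whenever $i<j$ and the $i$th and $j$th vertices of the ordered contraction are adjacent;
\item a \emph{slot} with a color that encodes $i$, whenever the $i$th child of $M$ is light. The slot points to this child.
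\end{itemize}
Nodes of different kinds have different colors. The dag is defined by an \LREC-transduction.

A child $M'$ of a module $M$ with an edgeless or complete contraction has load at most $|M|/|M'|$. Heavy children, slots and the sinks for edges have load $1$. Order nodes and light children have load at most $r$. A path contains at most $\log n$ light children and at most $\log n+1$ order nodes. So the weight is at most $n\cdot r^{2\log n+1}$, which is polynomial.

To recover the graph from the reduct, we list the children of a module in increasing order if its contraction is edgeless or complete. Otherwise we take the least class of order nodes. We list the light children as its slots prescribe, put the heavy child in the unused position, and read the edges between the children from the sinks. As in Step~5 of Section~\ref{sec:rw}, the adjacency of two positions is found by a descent in logarithmic space. Now Theorem~\ref{thm:unfold} applies.
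\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
The class of permutation graphs is closed under induced subgraphs. Let $G$ be a prime permutation graph with at least four vertices. Then $G$ and its complement are prime comparability graphs.

Relate two directed edges $(a,b)$ and $(a',b')$ of a graph if $a=a'$ and $b,b'$ are not adjacent, or if $b=b'$ and $a,a'$ are not adjacent. In a prime comparability graph with at least four vertices, the equivalence relation generated by this relation has exactly two classes, and these are the two transitive orientations~\cite{Gal67}. So a transitive orientation is \STC-definable from any one of its directed edges.

The union of a transitive orientation of $G$ and a transitive orientation of its complement is a strict linear order~\cite[Chapter~7]{Gol04}. Thus, an \STC-formula whose parameters are a directed edge of $G$ and a directed edge of the complement defines exactly four linear orders. We apply Theorem~\ref{thm:modular} with $r=4$.
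\end{proof}

\section{Conclusion}

We have shown that \LREC{} captures \LOGSPACE{} on all classes of bounded rank-width and on permutation graphs. The structural reason for the first result is that the sets at which a decomposition has to break a symmetry can be chosen to form a definable laminar family. The constants in the proof come from the composition theorem for \MSO{} and are very large. We have made no attempt to reduce them.

Our methods do not settle the case of planar graphs. They can be canonized in logarithmic space~\cite{DLN09}, but we do not know whether the embedding of a $3$-connected planar graph is definable in \LREC. The same difficulty arises for the chord diagrams of prime circle graphs. A common generalization of circle graphs and bounded rank-width is given by the classes with an excluded vertex-minor. We leave open whether \LREC{} captures \LOGSPACE{} on them, and also whether \FPC{} captures \PTIME{} on them.

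\end{document}
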